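\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\| #1 \|}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mandelbrot cascades without renewal theory]
{On multidimensional Mandelbrot cascades, without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random linear map preserving a proper cone $C\subset\R^d$ and let
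$N\ge2$ be an independent random integer such that $\E[N]\E[A]$ has spectral
radius $1$. Buraczewski, Damek, Guivarc'h and Mentemeier determined when the
equation $Z=_d\sum_{i=1}^NA_iZ_i$ has a solution in $C$ with finite nonzero
mean, and gave conditions under which this solution has a power tail. We give a
short self-contained proof of both results. The first follows by testing the
transfer operator on moments of the cascade. For the second we rescale the
convex function $\E(\is xZ-1)^+$ and use the maximum principle. No change of
measure, ergodic theorem or renewal theorem is needed, and three hypotheses of
the tail theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The smoothing transform}
Let $V=\R^d$, with scalar product $\is xy$, norm $|x|$ and operator norm
$\norm a$. Take a random endomorphism $A$ of $V$ with law $\mu$, a random
integer $N$ and a random vector $Z$, all independent. With i.i.d.\ copies
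$(A_i,Z_i)$ of $(A,Z)$, independent of $N$, put
\begin{equation}\label{iteration}
\wh Z=\sum_{i=1}^NA_iZ_i.
\end{equation}
The smoothing transform $T$ sends the law of $Z$ to that of $\wh Z$. We call $Z$
a fixed point when the two laws agree.

In dimension one, Kahane and Peyri\`ere \cite{KP} found the criterion for the
existence of a nonnegative fixed point with finite nonzero mean; see also
Durrett and Liggett \cite{DL}. Its power tail was obtained by Guivarc'h \cite{G}
and Liu \cite{L}. Buraczewski, Damek, Guivarc'h and Mentemeier \cite{BDGM}
extended both results to matrices preserving a cone. They first develop the
spectral theory of a family of transfer operators, using a projective metric and
the theory of equicontinuous Markov chains. For the tail they then change the
measure, prove a law of large numbers for matrix products under the new measure,
and verify the four conditions of Kesten's renewal theorem \cite{K2} and the
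direct Riemann integrability of a remainder.

Later work has mainly widened the setting. Mentemeier \cite{M2} describes the
set of fixed points for nonnegative matrices, and Huang \cite{Hu} gives
sufficient conditions for moments. Grama, Mentemeier and Xiao \cite{GMX} obtain
a nondegeneracy criterion for dependent weights by a spinal decomposition,
assuming that the entries of each matrix are uniformly comparable. Buraczewski
and Mentemeier \cite{BM} derive a lower bound for the tail, also for random $N$,
from precise large deviations. Both of these papers build on the spectral theory
of \cite{BDGM}. The proof of Kesten's renewal theorem was simplified for compact
state spaces in \cite{KlP}, and that of its Choquet--Deny lemma in \cite{M1}. We
know of no earlier proof of the tail theorem of \cite{BDGM} that avoids Markov
renewal theory.

\medskip

In this paper we prove both theorems of \cite{BDGM} directly. Besides the
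Perron--Frobenius theorem for cones, which is needed to state them, we use only
textbook facts such as martingale convergence and the theorems of
Schauder--Tychonoff, Prokhorov and Arzel\`a--Ascoli.

\subsection{Ad-hoc version of the main result}
Write $\Pi_n=A_1\cdots A_n$ and
$$
\kappa(s)=\lim_{n\to\infty}\big(\E\norm{\Pi_n}^s\big)^{1/n},
\qquad \theta(s)=\E[N]\,\kappa(s).
$$
Take a Galton--Watson tree with offspring distributed as $N$ and put independent
copies of $A$ on its edges. Let $L(\gamma)$ be the product, from left to right,
of the matrices on the path from the root to the vertex $\gamma$, and let $\F_n$
be generated by the weighted tree up to generation $n$. Given a vector $v$ with
$\E[N]\E[A]v=v$, and i.i.d.\ copies $Z_\gamma$ of a random vector $Z$
independent of the weighted tree, set
\begin{equation}\label{cascade}
Y_n=\sum_{|\gamma|=n}L(\gamma)v,\qquad
Z^{(n)}=\sum_{|\gamma|=n}L(\gamma)Z_\gamma .
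\end{equation}
The law of $Z^{(n)}$ is the image of the law of $Z$ under $T^n$. The martingale
$Y_n$ is Mandelbrot's cascade, and $Y$ denotes its limit. For nonnegative
matrices the result reads as follows.

\begin{thm}\label{adhoc}
Let $A$ be an integrable nonnegative matrix without zero rows or columns, and
let $\supp\mu$ contain a positive matrix. Suppose that $N\ge2$, $\E N^2<\infty$
and that the vector $v$ is positive. Then $\P(Y\ne0)>0$ if and only if
$\kappa'(1^-)<0$.

Suppose further that the Perron eigenvalues of the positive matrices in
$\supp\mu$ generate a dense subgroup of $(0,\infty)$, and that for some $\chi>1$
$$
\theta(\chi)=1,\qquad \E\big[\norm A^\chi\log^+\norm A\big]<\infty,\qquad
\E N^\chi<\infty .
$$
Then for each nonzero $x\in[0,\infty)^d$, the quantity $t^\chi\,\P(\is xY>t)$
has a finite positive limit as $t\to\infty$.
\end{thm}

We shall also decide which moments of $Y$ are finite. The following example
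shows that the answer must involve $N$.

\begin{ex}\label{example}
Let $A$ be a fixed positive matrix with Perron eigenvalue $1/\E N$. Then
$\theta(s)=(\E N)^{1-s}<1$ for all $s>1$, and $Y$ is $v$ times the limit of the
normalized Galton--Watson process. If $N$ is the number of children of the root,
then $\E[Y\mid N]=Nv/\E N$. Hence $\E|Y|^s=\infty$ whenever $\E N^s=\infty$.
\end{ex}

\section{Statement of main results and notation}

We now describe the general setting, which is that of \cite{BDGM}. The letters
$c$ and $B$ denote positive finite constants that may change from line to line.

\subsection{Notation and hypotheses}

\subsubsection{Geometric assumptions}
Let $C\subset V$ be a closed convex cone which contains no line and has nonempty
interior $C^0$. The dual cone $C^*=\{x:\is xy\ge0\text{ for all }y\in C\}$ has
the same properties. Put $C_+=C\setminus\{0\}$ and $C_1=\{y\in C:|y|=1\}$, and
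define $C^*_+$ and $C^*_1$ likewise. With $a^*$ the adjoint of $a$, let
$$
S=\{a\in{\rm End}(V): aC_+\subset C_+,\ a^*C_+^*\subset C_+^*\},\qquad
S^0=\{a\in S: aC_+\subset C^0\}.
$$
A vector $y$ lies in $C^0$ exactly when $\is xy>0$ for all $x\in C^*_+$. Hence
every $a\in S$ preserves $C^0$ and its adjoint preserves $(C^*)^0$. Also,
$a\in S^0$ exactly when $\is x{ay}>0$ on $C_1^*\times C_1$, so $S^0$ is open.

The Perron--Frobenius theorem for cones \cite{KR} states that each $a\in S^0$
has spectral radius $\lambda_a>0$, and that there are a unit vector $v_a\in C^0$
and a vector $v_a^*\in(C^*)^0$ with
\begin{equation}\label{PF}
\lambda_a^{-n}a^ny\to\is{v_a^*}y\,v_a,\qquad
\lambda_a^{-n}(a^*)^nx\to\is x{v_a}\,v_a^*\qquad(x,y\in V).
\end{equation}

Let $\mu$ be a probability measure on $S$ and let $\Gamma$ be the closed
subsemigroup of $S$ generated by $\supp\mu$. We always assume
\begin{equation}\tag{$\cH$}
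\Gamma\cap S^0\neq\emptyset .
\end{equation}
We write $V(\Gamma)$ for the linear span of $\{v_a:a\in\Gamma\cap S^0\}$, and
call $\Gamma$ \emph{aperiodic} if $\{\lambda_a:a\in\Gamma\cap S^0\}$ generates a
dense subgroup of $(0,\infty)$. Since $S^0$ is open, it contains a finite
product of elements of $\supp\mu$. Thus there is $k\ge1$ with
\begin{equation}\label{positive}
\P(\Pi_k\in S^0)>0 .
\end{equation}

\subsubsection{Moment assumptions}
We always assume
\begin{equation}\tag{M}
\begin{gathered}
\E\norm A<\infty,\qquad N\ge2\ \text{a.s.},\qquad \E N^2<\infty,\\
M:=\E[N]\,\E[A]\ \text{has spectral radius }1.
\end{gathered}
\end{equation}
On $I_\mu=\{s>0:\E\norm A^s<\infty\}$ the limit $\kappa(s)$ exists by
submultiplicativity, and it is convex by H\"older's inequality. In particular
the left derivative $\kappa'(1^-)\in(-\infty,\infty]$ exists. Outside $I_\mu$ we
put $\kappa=\infty$.

By \eqref{positive}, $M^k\in S^0$, so $M^{kn}$ converges to a rank one
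projection as in \eqref{PF}. The matrix $M$ preserves $C$ and commutes with this
projection. Hence there are $v\in C^0$ and $v^*\in(C^*)^0$ with $Mv=v$ and
$M^*v^*=v^*$, and every vector fixed by $M$ is a multiple of $v$. We use this
$v$ in \eqref{cascade}. We take $|v|=1$ and scale $v^*$ so that
\begin{equation}\label{vstar}
|y|\le\is{v^*}y\qquad(y\in C).
\end{equation}

\subsection{Statement of main results}

\begin{thm}\label{existence}
Under $(\cH)$ and {\rm(M)} the following are equivalent:
\begin{enumerate}
\item $\E Y=v$;
\item $\E Y\ne0$;
\item there is a $C$-valued fixed point $Z$ with $\E|Z|<\infty$ and $\E Z\ne0$;
\item $\kappa'(1^-)<0$.
\end{enumerate}
When they hold, $Y$ is a fixed point, $Y\in V(\Gamma)\cap C_+$ a.s., and every
$Z$ as in {\rm(3)} has the law of a positive multiple of $Y$. Moreover, for
$s>1$,
$$
\E|Y|^s<\infty\quad\Longleftrightarrow\quad
\theta(s)<1\ \text{ and }\ \E N^s<\infty .
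$$
\end{thm}

\begin{thm}\label{asymptotic}
Assume $(\cH)$, {\rm(M)} and
\begin{enumerate}
\item[(i)] $\Gamma$ is aperiodic;
\item[(ii)] $\theta(\chi)=1$ for some $\chi>1$;
\item[(iii)] $\E[\norm A^\chi\log^+\norm A]<\infty$ and $\E N^\chi<\infty$.
\end{enumerate}
Then $\kappa'(1^-)<0$. Every $C$-valued fixed point $Z$ with $\P(Z\neq0)>0$ has
finite mean and satisfies
$$
\lim_{t\to\infty}t^\chi\,\P(\is xZ>t)=D(x)\in(0,\infty)\qquad(x\in C_+^*).
$$
Up to a scalar factor, $D$ is the only continuous $\chi$-homogeneous function on
$C^*_+$ with $\E[N]\,\E D(A^*x)=D(x)$.
\end{thm}

\begin{rem}
These are the two theorems of \cite[Section 2.2]{BDGM}, and Theorem \ref{adhoc}
follows by taking $C=[0,\infty)^d$. The tail theorem is proved there under three
further hypotheses: $N$ is constant, the laws of $\is xZ$ have no atoms in
$(0,\infty)$, and $\E[\norm A^\chi|\log\iota(A^*)|]<\infty$, where
$\iota(a^*)=\min_{x\in C_1^*}|a^*x|$.

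We have corrected two points in the statements of \cite{BDGM}. The condition
$\E N^s<\infty$ is absent from the moment criterion there. It is automatic when
$s\le2$ or $N$ is bounded, but Example \ref{example} shows that it is needed in
general. The factor $\E[N]$ is absent from the equation for $D$, although the
function found in their proof satisfies the equation as written above.
\end{rem}

\subsection{The structure of the paper}
Section \ref{sec:operator} shows how to estimate $\theta(s)$ from an arbitrary
homogeneous test function. Section \ref{sec:identity} contains the identity on
which both theorems rest. Theorem \ref{existence} is proved in Section
\ref{sec:cascade}. As in \cite{KP,BDGM}, we consider moments of order
$s\uparrow1$. Here, however, the moments themselves serve as test functions, so
we need neither uniqueness of eigenmeasures nor their continuity in $s$.

Section \ref{sec:harmonic} contains three lemmas on harmonic functions, from
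which Theorem \ref{asymptotic} follows in Section \ref{sec:tail}. Writing a
smoothed tail as a potential is an idea of \cite{G,Go,L,BDGM}. Passing to limits
of translates and applying a lemma of Choquet--Deny type \cite{CD} is the method
of Feller's proof of the renewal theorem \cite[XI.2]{F}; related arguments for
fixed point equations appear in \cite{DL,GL,M2}. Two things make the method
short here. Convexity supplies all the compactness. The minimum of two
eigenfunctions supplies the bound on the potential, and then also the uniqueness
and positivity of the limit.

\section{The transfer operator}\label{sec:operator}

For a function $f$ on $C^*$ or $C^*_+$ put
$$
\cP f(x)=\E[N]\,\E f(A^*x),\qquad\text{so that}\qquad
\cP^nf(x)=(\E N)^n\,\E f(\Pi_n^*x).
$$
The operator $\cP$ is positive and commutes with dilations. We call $f$
\emph{harmonic} if $\cP|f|<\infty$ and $\cP f=f$. A \emph{gauge of degree $s$}
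is a continuous $s$-homogeneous function on $C^*$ which is positive on $C_+^*$.
It is bounded above and below by positive multiples of $|x|^s$.

If $C$ contains the closed ball of radius $\eps$ about $v$, then for $a\in S$
and $|y|\le\eps$, \eqref{vstar} gives
$2|ay|\le|a(v+y)|+|a(v-y)|\le2\is{v^*}{av}$. Therefore
\begin{equation}\label{norms}
\norm a\le B\is{v^*}{av}\le B|a^*v^*|\qquad(a\in S).
\end{equation}
This yields bounds of Collatz--Wielandt type.

\begin{lem}\label{test}
If $s\in I_\mu$, $f$ is a gauge of degree $s$ and $n\ge1$, then
$$
\min_{C_1^*}\frac{\cP^nf}f\le\theta(s)^n\le\max_{C_1^*}\frac{\cP^nf}f .
$$
\end{lem}

\begin{proof}
By dominated convergence $\cP^nf$ is a gauge of degree $s$, so the minimum
$\alpha$ and the maximum $\beta$ exist, and
$\alpha^jf\le\cP^{nj}f\le\beta^jf$ for all $j$. By \eqref{norms},
$\cP^{nj}f(v^*)$ lies between two fixed positive multiples of
$(\E N)^{nj}\,\E\norm{\Pi_{nj}}^s$. Take $j$th roots and let $j\to\infty$.
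\end{proof}

The gauge $e_1(x)=\is xv$ is harmonic, so $\theta(1)=1$. For other degrees we
only need to know that an eigenfunction exists. The construction is Kesten's
\cite{K1}.

\begin{lem}\label{eigen}
For each $s\in I_\mu$ there is a gauge $e_s$ of degree $s$ with
$\cP e_s=\theta(s)e_s$.
\end{lem}

\begin{proof}
For a probability measure $\nu$ on $C_1$ define a finite nonzero measure $\nu'$
on $C_1$ by $\nu'(\psi)=\E[N]\int\E[|Ay|^s\psi(Ay/|Ay|)]\,\nu(dy)$. The map
$\nu\mapsto\nu'/\nu'(C_1)$ is weakly continuous, so the Schauder--Tychonoff
theorem gives $\nu$ and $\lambda>0$ with $\nu'=\lambda\nu$. Then
$e_s(x)=\int\is xy^s\nu(dy)$ is continuous, $s$-homogeneous and satisfies
$\cP e_s=\lambda e_s$. It is positive on $(C^*)^0$. By \eqref{positive},
$e_s=\lambda^{-k}\cP^ke_s$ is then positive on all of $C_+^*$. Lemma \ref{test}
gives $\lambda=\theta(s)$.
\end{proof}

\begin{lem}\label{strict}
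If $\chi>1$ and $\theta(\chi)=1$, then $\theta<1$ on $(1,\chi)$ and
$\kappa'(1^-)<0$.
\end{lem}

\begin{proof}
The gauge $f=\sqrt{e_1e_\chi}$ satisfies $\cP^nf\le f$ by the Cauchy--Schwarz
inequality. Suppose that equality holds at $x\in C_1^*$. Then
$(e_\chi/e_1)(\Pi_n^*x)$ is a.s.\ constant. Since $e_1$ and $e_\chi$ are
harmonic, the constant is $e_\chi(x)/e_1(x)$. As $e_\chi/e_1$ is comparable to
$|\cdot|^{\chi-1}$, we get $|\Pi_n^*x|\ge c$ a.s., with $c$ independent of $n$
and $x$. Hence $1\ge e_1(x)=\cP^ne_1(x)\ge c\,2^n$.

So for large $n$ we have $\cP^nf<f$ throughout $C_1^*$, and Lemma \ref{test}
gives $\theta(\frac{1+\chi}2)<1$. Both assertions follow by convexity.
\end{proof}

\section{The basic identity}\label{sec:identity}

Let $Z$ be any integrable $C$-valued random vector. For $x\in C^*$ write
$X_i=\is x{A_iZ_i}$ and $\Sigma_j=X_1+\dots+X_j$. Let
$\varphi:[0,\infty)\to[0,\infty)$ be convex or concave, with $\varphi(0)=0$.
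Then
$$
\delta\varphi(\xi,\eta)=\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)
$$
has constant sign. Adding the terms of \eqref{iteration} one at a time, we get
\begin{equation}\label{basic}
\E\varphi(\is x{\wh Z})=\cP\big[\E\varphi(\is\cdot Z)\big](x)
+\sum_{j\ge1}\P(N>j)\,\E\,\delta\varphi(\Sigma_j,X_{j+1}).
\end{equation}
All terms are nonnegative in the convex case and finite in the concave case.

For $\varphi(t)=t^s$, $s>0$, we have $\delta\varphi=s(s-1)J_s$, where
$$
J_s(\xi,\eta)=\int_0^\xi\!\!\int_0^\eta(u+w)^{s-2}\,dw\,du .
$$
Put $f_s(x)=\E\is xZ^s$ and $\wh f_s(x)=\E\is x{\wh Z}^s$. Then \eqref{basic}
becomes
\begin{equation}\label{power}
\wh f_s=\cP f_s+s(s-1)R_s,\qquad
R_s(x)=\sum_{j\ge1}\P(N>j)\,\E J_s(\Sigma_j,X_{j+1}).
\end{equation}
If $\E Z=v$ and $\E|Z|^s<\infty$, then $f_s$ is a gauge of degree $s$.

\begin{lem}\label{remainder}
Let $x\in C_1^*$.
\begin{enumerate}
\item[(a)] For $0<s\le2$,
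$R_s(x)\le 2s^{-2}\,\E[N^2]\,\big(\E\norm A^{s/2}\;\E|Z|^{s/2}\big)^2$.
\item[(b)] For $s>2$, $R_s(x)\le2^s\,\E[N^s]\;\E|AZ|^{s-1}\;\E|AZ|$.
\item[(c)] If $\E Z=v$, then $R_s(x)\ge c>0$, uniformly in $x$ and in $s$ from a
compact subset of $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\Sigma_j$ and $X_{j+1}$ are independent.

(a) Since $u+w\ge\sqrt{uw}$, we have $J_s(\xi,\eta)\le4s^{-2}(\xi\eta)^{s/2}$.
Now use $\E\Sigma_j^{s/2}\le j\,\E X_1^{s/2}$ and
$\sum_jj\,\P(N>j)\le\E[N^2]/2$.

(b) Here $J_s(\xi,\eta)\le\xi\eta(\xi+\eta)^{s-2}\le
2^{s-2}(\xi^{s-1}\eta+\xi\eta^{s-1})$. Now use
$\E\Sigma_j^{s-1}\le j^{s-1}\E X_1^{s-1}$ and $\sum_jj^{s-1}\P(N>j)\le\E N^s$.

(c) As $N\ge2$, we have $R_s(x)\ge\E J_s(X_1,X_2)$. The right side is positive
because $\E X_1=\is xv/\E N>0$, and it is lower semicontinuous in $(s,x)$ by
Fatou's lemma.
\end{proof}

\begin{lem}\label{iterate}
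Let $s>1$ and $\theta(s)<1$. Let $Z$ be bounded, and suppose that for every $n$
the function $R_s$ associated with $Z^{(n)}$ is at most $b$ on $C_1^*$. Then
$\limsup_n\E|Z^{(n)}|^s\le Bb$, where $B$ depends on neither $Z$ nor $b$.
\end{lem}

\begin{proof}
By \eqref{power}, $u_n(x)=\E\is x{Z^{(n)}}^s$ satisfies
$u_{n+1}\le\cP u_n+Bb\,e_s$. Also $u_0\le b_0e_s$ for some finite $b_0$. Hence
$u_n\le\big(b_0\theta(s)^n+Bb/(1-\theta(s))\big)e_s$. Evaluate at $v^*$ and use
\eqref{vstar}.
\end{proof}

\section{Mandelbrot's cascades -- Proof of Theorem \ref{existence}}
\label{sec:cascade}

\begin{proof}[Proof of Theorem \ref{existence}]
{\sc Step 1, equivalence of} (1), (2), (3).
For $x\in C^*$, $\is x{Y_n}$ is a nonnegative martingale, and $C^*$ spans $V$.
So $Y_n$ converges a.s.\ to an integrable $Y\in C$. Splitting the tree at the
root shows that $Y$ is a fixed point. Thus (1)$\Rightarrow$(2)$\Rightarrow$(3).

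Let $Z$ be as in (3). Its mean is fixed by $M$, so after scaling $\E Z=v$. Each
$Z^{(n)}$ has the law of $Z$, and $Y_n=\E[Z^{(n)}\mid\F_n]$. Hence $(Y_n)$ is
uniformly integrable, which gives (1).

\medskip
{\sc Step 2,} (1)$\Rightarrow$(4).
Apply \eqref{power} to $Z=Y$ with $\frac12\le s<1$. Then $\wh f_s=f_s$, and
$f_s\le1$ on $C_1^*$ by Jensen's inequality. By Lemma \ref{remainder}(c),
$$
\cP f_s=f_s+s(1-s)R_s\ge\big(1+c(1-s)\big)f_s
$$
with $c$ independent of $s$. Lemma \ref{test} gives $\theta(s)\ge1+c(1-s)$, so
$\theta'(1^-)\le-c$.

\medskip
{\sc Step 3,} (4)$\Rightarrow$(2).
Apply \eqref{power} to $Z=Y_n$ with $\frac12\le s<1$. Now $\wh Z$ has the law of
$Y_{n+1}$, and $\is x{Y_n}^s$ is a supermartingale, so $\wh f_s\le f_s$. Thus
$\cP f_s\le f_s+(1-s)R_s$, and Lemmas \ref{test} and \ref{remainder}(a) give
$$
\frac{\theta(s)-1}{1-s}\le\frac{B\,(\E|Y_n|^{s/2})^2}{\min_{C_1^*}f_s},
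$$
with $B$ independent of $s$ and $n$. The function $f_s(x)$ is jointly continuous
on $[\frac12,1]\times C_1^*$, and $f_1=e_1$ does not depend on $n$. Letting
$s\uparrow1$, we obtain
$$
0<-\theta'(1^-)\le B\,(\E|Y_n|^{1/2})^2 .
$$
The sequence $|Y_n|^{1/2}$ is bounded in $L^2$, so it converges in $L^1$. Hence
$\E|Y|^{1/2}>0$, and (2) follows from \eqref{vstar}.

\medskip
From now on we assume (1)--(4).

\medskip
{\sc Step 4, moments.}
Let $s>1$ and $\E|Y|^s<\infty$. Then $Y_1=\E[Y\mid\F_1]$ is in $L^s$. We have
$\E[Y_1\mid N]=Nv/\E N$, and $\norm{A_1}\le B\is{v^*}{Y_1}$ by \eqref{norms}. So
$\E N^s<\infty$ and $s\in I_\mu$. For $Z=Y$, \eqref{power} and Lemma
\ref{remainder}(c) give $\cP f_s<f_s$ on $C_1^*$, whence $\theta(s)<1$ by Lemma
\ref{test}.

Conversely, let $\theta(s)<1$ and $\E N^s<\infty$. By Fatou's lemma it suffices
to show that $(Y_n)$ is bounded in $L^s$. For $s\le2$ this follows from Lemma
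\ref{remainder}(a) and Lemma \ref{iterate} with $Z=v$, since $(Y_n)$ is bounded
in $L^1$. For $s>2$ we use induction on $\lceil s\rceil$. Convexity gives
$\theta(s-1)<1$, so $(Y_n)$ is bounded in $L^{s-1}$, and Lemmas
\ref{remainder}(b) and \ref{iterate} apply.

\medskip
{\sc Step 5, uniqueness.}
We use a coupling, in the manner of the contraction method \cite{R}. Let $Z$ be
a fixed point with mean $v$. For a coupling of $Z$ and $Y$ put $W=Z-Y$ and
$$
\ell(W)=\max_{x\in C_1^*}\frac{\E|\is xW|}{e_1(x)} .
$$
The couplings form a weakly compact set on which $\ell$ is lower semicontinuous,
so we may choose one that minimizes $\ell$. Applying \eqref{iteration} to both
coordinates, with the same $N$ and $A_i$, gives another coupling, with
difference $\wh W=\sum_{i\le N}A_iW_i$. Let $x$ realize the maximum for $\wh W$,
and put $\zeta_i=\is x{A_iW_i}$. Then
$$
\ell(\wh W)\,e_1(x)=\E\Big|\sum_{i\le N}\zeta_i\Big|\le\E\sum_{i\le N}|\zeta_i|
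\le\ell(W)\,\cP e_1(x)\le\ell(\wh W)\,e_1(x).
$$
So equality holds in the triangle inequality, and $\zeta_1\zeta_2\ge0$ a.s. The
$\zeta_i$ are i.i.d.\ and centered, hence they vanish a.s. Thus $\ell(\wh W)=0$,
so $\wh W=0$ a.s., and $Z$ has the law of $Y$.

\medskip
{\sc Step 6, the values of $Y$.}
The set $C_+$ is stable under $S$ and under addition. Hence $q=\P(Y=0)$
satisfies $q=\E q^N\le q^2$. Since $q<1$, we get $q=0$.

Let $a\in\Gamma\cap S^0$ and $b\in\Gamma$. Then $ba^n\in\Gamma\cap S^0$. Its
eigenvector $y_n=v_{ba^n}$ lies in $V(\Gamma)$, and so does the multiple
$\lambda_a^{-n}ba^ny_n$ of $y_n$. Along a subsequence $y_n\to y\in C_1$, and by
\eqref{PF} these multiples tend to $\is{v_a^*}y\,bv_a$, where $\is{v_a^*}y>0$.
So $V(\Gamma)$ is invariant under $\Gamma$, and therefore under $M$. It then
contains $\lim_nM^{kn}v_a$, which is a positive multiple of $v$. Consequently it
contains every $Y_n$ and $Y$ a.s.
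\end{proof}

\section{Harmonic functions}\label{sec:harmonic}

In this section and the next, the hypotheses of Theorem \ref{asymptotic} are in
force. We write $e=e_\chi$, which is harmonic, and fix
$p\in(1,\min\{2,\chi\})$. By Lemma \ref{strict}, $\theta(p)<1$. For a function
$h$ and $r>0$ we put
$$
h_r(x)=r^{-\chi}h(rx).
$$

\subsection{A bound for potentials}

\begin{lem}\label{potential}
Let $\omega\ge0$ be nondecreasing on $(0,\infty)$. Let $u\ge0$ be a Borel
function on $C_+^*$, bounded by a multiple of $|x|^p$, such that
$u(x)\le\cP u(x)+\omega(|x|)$. Then
$$
u\le B\,e\int_0^\infty\omega(t)\,t^{-\chi-1}dt,
$$
where $B$ depends on neither $u$ nor $\omega$.
\end{lem}

\begin{proof}
Let $G=\sum_{n\ge0}\cP^n$. Since $\cP^ne_p=\theta(p)^ne_p\to0$, we have
$\cP^nu\to0$. Iterating the hypothesis gives $u\le G[\omega(|\cdot|)]$.

Scale $e_p$ so that $e_p\le e$ on $C_1^*$, and hence on $\{|x|\ge1\}$. The
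function $w=\min\{e_p,e\}$ satisfies $\cP w\le\min\{\theta(p)e_p,e\}\le w$, and
$w=e_p$ on $\{|x|\ge1\}$. Therefore
$$
w-\cP w\ge c\,\1_{\{|\cdot|\ge1\}} .
$$
Applying $\cP^n$ and summing over $n$ gives
$c\,G\1_{\{|\cdot|\ge1\}}\le w\le e$. By dilation,
$G\1_{\{|\cdot|\ge t\}}\le Bt^{-\chi}e$ for all $t>0$. It remains to apply $G$
to the inequality
$$
\omega(|x|)\log2\le\int_{|x|}^{2|x|}\omega(t)\,\frac{dt}t
\le\int_0^\infty\1_{\{|x|\ge t/2\}}\,\omega(t)\,\frac{dt}t
$$
and use Tonelli's theorem.
\end{proof}

\subsection{A minimum principle}
A lower bound for a superharmonic function on a wide annulus extends to the
origin with little loss. This is the only place where the logarithmic moment is
used.

\begin{lem}\label{minimum}
For each $\eps>0$ there is $K>1$ with the following property. Let
$F:C_+^*\to[0,\infty)$ be Borel with $\cP F\le F$, and let $\beta,r>0$. If
$F\ge\beta e$ on $\{r\le|x|\le Kr\}$, then $F\ge(1-\eps)\beta e$ on
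$\{|x|<r\}$.
\end{lem}

\begin{proof}
Replacing $F$ by $F_r/\beta$, we may assume $\beta=r=1$. Put
$u=(e-F)^+\1_{\{|\cdot|<1\}}$. Then $u(x)\le B|x|^p$, and
$e-F\le u+e\1_{\{|\cdot|>K\}}$ on all of $C_+^*$. Hence
$$
(e-F)(x)\le\cP(e-F)(x)\le\cP u(x)
+B|x|^\chi\,\E\big[\norm A^\chi;\ |x|\,\norm A>K\big].
$$
So Lemma \ref{potential} applies to $u$, with
$\omega(t)=Bt^\chi\,\E[\norm A^\chi;\,t\norm A>K]$ for $t\le1$ and
$\omega(t)=\omega(1)$ for $t>1$. It gives
$$
u\le B\,e\;\E\Big[\norm A^\chi\Big(\log\frac{\norm A}K+\frac1\chi\Big);\
\norm A>K\Big],
$$
with $B$ independent of $F$ and $K$. By (iii), the right side is at most
$\eps e$ for large $K$.
\end{proof}

\subsection{A Liouville theorem}
Fix $B_0<\infty$ and let $\cK$ be the set of convex functions $h$ on $V$ with
$0\le h(x)\le B_0|x|^\chi$. Convex functions on $V$ with a common local bound
have common local Lipschitz constants. So $\cK$ is equicontinuous, and compact
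for locally uniform convergence. It is invariant under the maps $h\mapsto h_r$.

\begin{lem}\label{liouville}
Let $h$ be harmonic on $C^*$. Then $h$ is a multiple of $e$ on $C^*$ in each of
the following cases:
\begin{enumerate}
\item[(a)] $h$ is continuous and $\chi$-homogeneous on $C^*$;
\item[(b)] $h\in\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $a\in\Gamma\cap S^0$ and write $\lambda=\lambda_a$.

\medskip
{\sc Step 1, the maximum principle.}
Let $u$ be continuous and harmonic, and suppose that $u/e$ attains its maximum
or its minimum over $C_+^*$ at a point $x$. Call this value $\beta$, and put
$E=\{z\in C_+^*:u(z)=\beta e(z)\}$. The function $u-\beta e$ is harmonic and has
constant sign, so $z\in E$ implies $A^*z\in E$ a.s. Since $E$ is closed in
$C_+^*$, the semigroup $\{b\in S:b^*E\subset E\}$ is closed in $S$ and contains
$\supp\mu$. Hence it contains $a$. Put $x_n=\lambda^{-n}(a^*)^nx$. Then
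$\lambda^nx_n\in E$, and with \eqref{PF} we obtain
\begin{equation}\label{orbit}
u_{\lambda^n}(x_n)=\beta e(x_n),\qquad
x_n\to x_\infty=\is x{v_a}v_a^*\in C_+^* .
\end{equation}

\medskip
{\sc Step 2, case} (a).
The function $h/e$ is constant on rays, so it attains its maximum and its
minimum. By \eqref{orbit} with $u=h$, both equal $h(v_a^*)/e(v_a^*)$.

\medskip
{\sc Step 3, case} (b).
Let $\cK_0$ consist of the elements of $\cK$ that are harmonic on $C^*$. It is
invariant under $h\mapsto h_r$, and it is closed in $\cK$ by dominated
convergence. The continuous function
$$
\Psi(h,x)=\frac{h_\lambda(x)-h(x)}{e(x)},\qquad(h,x)\in\cK_0\times C_+^*,
$$
satisfies $\Psi(h,rx)=\Psi(h_r,x)$. So it takes all its values on the compact
set $\cK_0\times C_1^*$. Let $\beta$ be its maximum or its minimum, attained at
$(h,x)$. For $u=h_\lambda-h$, \eqref{orbit} reads
$h_{\lambda^{n+1}}(x_n)-h_{\lambda^n}(x_n)=\beta e(x_n)$. By equicontinuity,
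$$
h_{\lambda^{n+1}}(x_\infty)-h_{\lambda^n}(x_\infty)\to\beta e(x_\infty).
$$
The sequence $h_{\lambda^n}(x_\infty)$ is bounded, so $\beta=0$. Thus
$\Psi\equiv0$.

For any $h\in\cK_0$, the closed group $\{r>0:h_r=h\text{ on }C^*\}$ therefore
contains $\lambda_a$ for every $a\in\Gamma\cap S^0$. By aperiodicity it is all
of $(0,\infty)$, and case (a) applies.
\end{proof}

\section{Proof of Theorem \ref{asymptotic}}\label{sec:tail}

\subsection{Sketch of the proof}
Let $Z$ be a $C$-valued fixed point with $\P(Z\ne0)>0$. Its tail is encoded in
the behavior near $0$ of the convex function
$$
F(x)=\E\big(\is xZ-1\big)^+,\qquad x\in V.
$$
Lemma \ref{potential} will show that the functions $F_r$ lie in a compact set
$\cK$. By Lemma \ref{liouville}, their limit points as $r\to0$ are multiples of
$e$. By Lemma \ref{minimum}, only one multiple can occur, and it is positive.

\subsection{Finiteness of the mean}
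The following lemma is needed only because we did not assume $Z$ to be
integrable.

\begin{lem}\label{mean}
$\E|Z|<\infty$.
\end{lem}

\begin{proof}
Let $\bar Z=Z\1_{\{|Z|\le K\}}$, with $K$ so large that
$b=\E\is{v^*}{\bar Z}>0$. The variables $U_n=\is{v^*}{\bar Z^{(n)}}$ all have
mean $b$. By \eqref{vstar} and Lemmas \ref{remainder}(a) and \ref{iterate},
$\E U_n^p\le Bb^p$ for large $n$, with $B$ independent of $K$. H\"older's
inequality gives
$$
b/2\le\E[U_n;\,U_n>b/2]\le Bb\;\P(U_n>b/2)^{1-1/p}.
$$
Now $U_n\le\is{v^*}{Z^{(n)}}$, and $Z^{(n)}$ has the law of $Z$. So
$\P(\is{v^*}Z>b/2)\ge c$ with $c$ independent of $K$. Hence $b$ stays bounded as
$K\to\infty$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
Lemma \ref{strict} gives $\kappa'(1^-)<0$. By Lemma \ref{mean} and Theorem
\ref{existence} we may assume $Z=Y$. Then $\E|Z|^s<\infty$ for all $s<\chi$,
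since $\theta<1$ on $(1,\chi)$.

\medskip
{\sc Step 1, the upper bound.}
Take $\varphi(t)=(t-1)^+$ in \eqref{basic}. On $C^*$ this gives
$$
F=\cP F+g,\qquad
g(x)=\sum_{j\ge1}\P(N>j)\,\E\,\delta\varphi(\Sigma_j,X_{j+1})\ge0 .
$$
As $\varphi$ is convex, $\delta\varphi$ is nondecreasing in each variable. By
\eqref{vstar}, $\is xy\le|x|\is{v^*}y$ for $x\in V$ and $y\in C$. Hence
$g(x)\le\omega(|x|)$, where $\omega(t)=g(tv^*)$ is nondecreasing. The formula
$$
\int_0^\infty\varphi(t\xi)\,t^{-\chi-1}dt=\frac{\xi^\chi}{\chi(\chi-1)}
$$
shows that
$\int_0^\infty\delta\varphi(t\xi,t\eta)\,t^{-\chi-1}dt=J_\chi(\xi,\eta)$.
Therefore, by Lemma \ref{remainder}(a) or (b),
\begin{equation}\label{mellin}
\int_0^\infty\omega(t)\,t^{-\chi-1}dt=R_\chi(v^*)<\infty .
\end{equation}
Since $F(x)\le|x|^p\,\E|Z|^p$, Lemma \ref{potential} gives $F\le Be$ on $C^*$.
Thus for some $B_0$ and all $x\in V$ we have
$F(x)\le F(|x|v^*)\le B_0|x|^\chi$. With this $B_0$, every $F_r$ belongs to
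$\cK$.

\medskip
{\sc Step 2, limit points.}
By \eqref{mellin} and monotonicity,
$t^{-\chi}\omega(t)\le B\int_t^{2t}\omega(\tau)\tau^{-\chi-1}d\tau\to0$ as
$t\to0$. So $F_r-\cP F_r=g_r\to0$ pointwise on $C^*$ as $r\to0$. Suppose that
$r_n\to0$ and $F_{r_n}\to h$ in $\cK$. By dominated convergence $h$ is harmonic
on $C^*$. By Lemma \ref{liouville}(b), $h=\beta e$ on $C^*$ for some
$\beta\ge0$.

\medskip
{\sc Step 3, convergence and positivity.}
Let
$$
\beta_0=\liminf_{x\to0,\ x\in C_+^*}\frac{F(x)}{e(x)} .
$$
Every $\beta$ from Step 2 satisfies $\beta\ge\beta_0$. Given $\eps\in(0,1)$,
take $K$ from Lemma \ref{minimum}. The convergence $F_{r_n}\to\beta e$ is
uniform on $\{x\in C^*:1\le|x|\le K\}$. So for large $n$ we have
$F\ge(1-\eps)\beta e$ on $\{r_n\le|x|\le Kr_n\}$, and Lemma \ref{minimum} gives
$\beta_0\ge(1-\eps)^2\beta$. Hence $\beta=\beta_0$. Since $\cK$ is compact,
\begin{equation}\label{limit}
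\lim_{r\to0}r^{-\chi}F(rx)=\beta_0\,e(x)\qquad(x\in C^*).
\end{equation}
Now take the $K$ that belongs to $\eps=\frac12$. Since $F(x)\ge\is xv-1$, the
ratio $F/e$ has a positive minimum on $\{x\in C^*:r\le|x|\le Kr\}$ when $r$ is
large. Lemma \ref{minimum} gives $\beta_0>0$.

\medskip
{\sc Step 4, the tail.}
Fix $x\in C_+^*$. By \eqref{limit}, as $t\to\infty$,
$$
\Phi(t):=\int_t^\infty\P(\is xZ>\tau)\,d\tau=tF(x/t)\sim\beta_0e(x)\,t^{1-\chi}.
$$
The integrand is nonincreasing, so for $0<\eps<1$
$$
\frac{\Phi(t)-\Phi((1+\eps)t)}{\eps t}\le\P(\is xZ>t)
\le\frac{\Phi((1-\eps)t)-\Phi(t)}{\eps t}.
$$
Multiply by $t^\chi$, let $t\to\infty$ and then $\eps\to0$. We obtain
$$
\lim_{t\to\infty}t^\chi\,\P(\is xZ>t)=(\chi-1)\beta_0\,e(x)=:D(x)>0 .
$$
The function $D$ is continuous, $\chi$-homogeneous and harmonic. By Lemma
\ref{liouville}(a), these properties determine it up to a scalar factor.
\end{proof}

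\appendix
\section{List of symbols}

\noindent
\begin{tabular}{ll}
$e_s$, $e$ & gauge of degree $s$ with $\cP e_s=\theta(s)e_s$;
 $e_1=\is\cdot v$, $e=e_\chi$\\
$f_s$, $F$ & $f_s(x)=\E\is xZ^s$, $F(x)=\E(\is xZ-1)^+$\\
$\Gamma$ & closed subsemigroup of $S$ generated by $\supp\mu$\\
$h_r$ & rescaled function, $h_r(x)=r^{-\chi}h(rx)$\\
$\cK$ & convex functions on $V$ between $0$ and $B_0|x|^\chi$\\
$M$, $v$, $v^*$ & $M=\E[N]\E[A]$, $Mv=v$, $M^*v^*=v^*$\\
$\cP$ & $\cP f(x)=\E[N]\,\E f(A^*x)$\\
$R_s$ & remainder in \eqref{power}\\
$\theta(s)$ & $\E[N]\kappa(s)$\\
$Y_n$, $Z^{(n)}$ & cascades started from $v$ and from $Z$, see \eqref{cascade}
\end{tabular}

\end{document}
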